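# Continuous quasiparticle pumping in a superconducting qubit that keeps its state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasiparticles can be pumped away from the junctions of a superconducting qubit with π-pulses. Such pumping consumes the qubit's own excitations, so it must stop before the qubit is used, and we show that it cannot lower the late-time decay rate. We then analyze a pump that stays on. A flux tone applied to large series SQUIDs ejects quasiparticles with an amplitude almost independent of the qubit state. For any quasiparticle energy distribution, the bound on the error per quasiparticle falls inversely with SQUID size. With the rates of the original experiment, we calculate a population reduction above 99.7%, against 70% measured with pulses, and a quasiparticle-limited relaxation time over 25 times the pulsed limit. The results are theoretical.

---

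Ten years ago, Gustavsson *et al.* [1] found that control pulses can lengthen the relaxation time of a superconducting qubit by acting on its environment. A train of π-pulses excites the qubit repeatedly, a tunneling quasiparticle absorbs the excitation, and that quasiparticle then leaves the junction region. They reported a 70% drop in quasiparticle density and a threefold gain in relaxation time. Di Carlo *et al.* [2] recently saw the same effect shorten the recovery from error bursts in a transmon processor from about 2 ms to 500 μs. In both experiments the qubit supplies the energy for pumping. Each quasiparticle removed costs a relaxation event, and the qubit cannot hold information while the pump runs.

We show that these restrictions can be lifted by pumping through separate junctions that carry only a small part of the qubit's phase drop. The qubit can then store an unknown state throughout. The removal rate grows with the size of the pump junctions while their back-action shrinks, so the suppression does not saturate as it does with pulses.

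Several ingredients are known. Extraction through a voltage-biased junction between unequal gaps [3] has lowered the density in a turnstile lead about twentyfold [4]. Microwave tones clear Andreev levels [5] and restore the parity of a Cooper-pair box [6]. These experiments did not protect a stored qubit state. Drive-assisted tunneling in qubits has been analyzed as a source of errors [7], and we use the same framework. We borrow the differential flux drive from parametric converters [8]. The strongest protection at present is passive, by traps [9] and gap engineering [10,11]. It lets quasiparticles move toward lower gaps, and so does not drain a local gap minimum such as the thick central island in Ref. [1]. What we add is a pump compatible with a stored state, error bounds that hold at all quasiparticle energies, and comparisons with the best possible pulsed and passive schemes.

We first ask how far pulses can go. In the model of Ref. [1], quasiparticles enter the junction region at a rate $\Gamma_{\rm in}$, and each leaves at a rate $\Gamma_{\rm out}$. While present, each relaxes an excited qubit at a rate $\Gamma_1$, written $1/\widetilde T_{\rm 1qp}$ there. If the pulses leave a Poisson population with mean $n_0$, the excited state survives with probability (section S1)

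$$p(t)=\exp\left[-\left(n_0-\frac{\Gamma_{\rm in}}{\kappa}\right)u(t)-\Gamma_\infty t-\frac{t}{T_{\rm 1R}}\right],\qquad \Gamma_\infty=\frac{\Gamma_{\rm in}\Gamma_1}{\kappa}. \tag{1}$$

Here $\kappa=\Gamma_1+\Gamma_{\rm out}$, $u(t)=(\Gamma_1/\kappa)(1-e^{-\kappa t})$, and $T_{\rm 1R}$ describes the other decay channels. For $\Gamma_{\rm in}=\Gamma_{\rm out}=0$ this is the decay function of Refs. [1,12]. The general form is known from fluorescence quenching in micelles [13].

The pulses enter Eq. (1) only through $n_0$. The rate $\Gamma_\infty$ comes from quasiparticles that arrive later, so no preparation of the environment can lower it, even with measurement and postselection. For device A of Ref. [1], $1/\Gamma_{\rm in}\approx150$ μs, $1/\Gamma_{\rm out}\approx300$ μs and $1/\Gamma_1\approx23$ μs. Each arrival then relaxes an excited qubit with probability 0.93, and $1/\Gamma_\infty\approx160$ μs. To do better, quasiparticles must be removed faster than $\Gamma_1$ while the qubit is in use.

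We consider a transmon whose capacitor pads are joined by the chain

**pad – SQUID – island – qubit junction – island – SQUID – pad.**

The islands have gap $\Delta_I$ and the pads have gap $\Delta_P=\Delta_I+\delta$, so the islands trap quasiparticles. Each SQUID is symmetric, has no static flux, and has $\eta\gg1$ times the conductance of the qubit junction. We set $\hbar=k_B=1$. A flux tone at frequency $\omega_d>\delta$ adds phases $\pm a\cos\omega_dt$ to the two junctions of each SQUID. A trapped quasiparticle can then absorb a photon and tunnel into a pad. The qubit contributes a phase of only order $1/\eta$ to these junctions, so the tunneling event carries almost no information about its state.

We treat tunneling by the golden rule [7,14] and take the quasiparticles to be dilute and independent. The pads are reservoirs with a fixed distribution, and the SQUID plasma modes stay in their ground state. We assume nothing about the energies at which quasiparticles appear in the islands, or about how phonons redistribute them. At every energy, an island quasiparticle is removed at a rate of at least $\Gamma_d$, where for moderate drive (section S3)

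$$\frac{\Gamma_d}{\Gamma_1}=\eta\,J_1^2(a/2)\,\frac{\omega_q}{E_C}\sqrt{\frac{1+2\Delta_I/\omega_d}{1+2\Delta_I/\omega_q}} . \tag{2}$$

Here $\omega_q$ is the qubit frequency, $E_C$ is its charging energy and $J_k$ is a Bessel function. The ratio does not depend on the island volume.

Our main result bounds the steady-state population and the relaxation rate that it causes. To leading order in $1/\eta$ (sections S4 and S5),

$$\langle n_{\rm qp}\rangle\le n_{\rm tr}+\frac{\Gamma_{\rm in}}{\Gamma_d},\qquad \Gamma_\downarrow\le\Gamma_1 n_{\rm tr}+\Gamma_{\rm in}\frac{\Gamma_1}{\Gamma_d}. \tag{3}$$

The rate $\Gamma_{\rm in}$ now counts quasiparticles that are generated in the islands or scattered there after entering. The term $n_{\rm tr}$ counts pad quasiparticles passing through without scattering, and it vanishes for clean pads. At fixed $\Gamma_{\rm in}$, the last term of each bound falls as $1/\eta$. Unlike the gain from pulses, this suppression lasts as long as the tone is on.

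The same scaling protects superpositions. The probabilities per quasiparticle of excitation, leakage and dephasing by tunneling are all bounded by constants times $1/\eta$. Quasiparticles also shift the qubit frequency, but their short residence time averages the fluctuations of this shift, and the resulting error falls as $1/\eta^2$. Shot-to-shot variations of the decay are suppressed for the same reason (section S5).

As an example we take $\eta=100$, $a=0.5$, $\omega_d/2\pi=7$ GHz and $\delta/2\pi=3$ GHz, with a 5 GHz transmon that has the same $\Gamma_{\rm in}$ and $\Gamma_1$ as device A (section S7). Then $1/\Gamma_d=0.70$ μs, and each quasiparticle relaxes the qubit with probability at most 0.03.

| | No pumping (measured [1]) | π-pulses (measured [1]) | Limit for π-pulses | Continuous pump (calculated) |
|---|---|---|---|---|
| $\langle n_{\rm qp}\rangle$ | 2.2 | 0.5 | ≥ 0.14 | < 0.0053 |
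| Quasiparticle-limited lifetime at late times | – | – | ≲ 160 μs | > 4.3 ms |
| Qubit state during pumping | – | lost | lost | kept |

We next turn to the opposite situation, in which all quasiparticles come from the pads. We take them to have an arbitrary density and a Boltzmann energy distribution at temperature $T$, as observed in Ref. [15]. Without the tone, the density in the islands exceeds that in the pads by about $e^{\delta/T}$, however large the SQUIDs are. A strong pump empties the states below $\Delta_P$. The remaining quasiparticles lie at least $\delta$ above the island gap, where the density of states is low. This is a steady-state version of the density-of-states mechanism proposed in Ref. [1].

Let $\Gamma_0$ be the lowest relaxation rate of any undriven transmon junction with gaps between $\Delta_I$ and $\Delta_P$ that is in equilibrium with the same pads. This class includes gap-engineered junctions. In the limit $\eta\to\infty$ followed by $a\to0$, and for $T\ll\omega_q$, we find (section S6)

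$$\frac{\Gamma_\downarrow}{\Gamma_0}\lesssim\sqrt{\frac{T\,\omega_q}{\pi\,\delta\,(\delta+\omega_q)}}+e^{-(\omega_d-\delta)/T}. \tag{4}$$

The right-hand side is 0.17 at 20 mK for the frequencies above, and it tends to zero with temperature. In this limit the pumped junction is better protected than every passive junction made from the same films.

The pump also speeds recovery from bursts. Any excess island population decays at least as fast as $e^{-\Gamma_dt}$, with no restriction to one quasiparticle per pulse. This also holds for the low-gap electrode of a gap-engineered junction, where cold quasiparticles cannot absorb a qubit excitation but still cause phase errors [16]. The tone does not speed the recovery of the pads themselves.

These results have not been tested in an experiment, and they require two added SQUIDs and a flux line. The table assumes that this change leaves $\Gamma_{\rm in}$ unaltered. The bounds exclude drive noise, SQUID asymmetry and heating by the flux line. They also leave other losses untouched, including the two-level systems that can mimic quasiparticle pumping [17], so the total relaxation time remains capped by $T_{\rm 1R}$. Within these limits, quasiparticle pumping can run during a computation and can exceed what any preparatory pulse sequence achieves.

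## References

1. S. Gustavsson *et al.*, Science **354**, 1573 (2016).
2. G. R. Di Carlo *et al.*, arXiv:2602.18388.
3. C. C. Chi and J. Clarke, Phys. Rev. B **20**, 4465 (1979).
4. M. Marín-Suárez, J. T. Peltonen and J. P. Pekola, Nano Lett. **20**, 5065 (2020).
5. E. M. Levenson-Falk *et al.*, Phys. Rev. Lett. **112**, 047002 (2014); J. T. Farmer *et al.*, arXiv:2107.07125.
6. S. E. de Graaf *et al.*, Phys. Rev. Lett. **111**, 137002 (2013).
7. M. Kishmar *et al.*, arXiv:2505.00769; S. Chowdhury *et al.*, arXiv:2505.00773.
8. Y. Lu *et al.*, Nat. Commun. **14**, 5767 (2023).
9. R.-P. Riwar *et al.*, Phys. Rev. B **94**, 104516 (2016); R.-P. Riwar and G. Catelani, Phys. Rev. B **100**, 144514 (2019).
10. M. McEwen *et al.*, Phys. Rev. Lett. **133**, 240601 (2024).
11. H. D. Pinckney *et al.*, arXiv:2603.13460.
12. I. M. Pop *et al.*, Nature **508**, 369 (2014).
13. P. P. Infelta, M. Grätzel and J. K. Thomas, J. Phys. Chem. **78**, 190 (1974); M. Tachiya, Chem. Phys. Lett. **33**, 289 (1975).
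14. G. Catelani, R. J. Schoelkopf, M. H. Devoret and L. I. Glazman, Phys. Rev. B **84**, 064517 (2011).
15. T. Connolly *et al.*, Phys. Rev. Lett. **132**, 217001 (2024).
16. V. D. Kurilovich *et al.*, arXiv:2506.18228.
17. M. Spiecker *et al.*, Nat. Phys. **19**, 1320 (2023).
18. X. You, J. A. Sauls and J. Koch, Phys. Rev. B **99**, 174512 (2019).
19. R. M. Lutchyn and L. I. Glazman, Phys. Rev. B **75**, 184520 (2007).

---

# Supplementary material

## S1. Decay law and limits of pulsed pumping

A quasiparticle present at time zero either leaves, at rate $\Gamma_{\rm out}$, or relaxes the qubit, at rate $\Gamma_1$. The probability that it would cause relaxation by time $t$ is $\int_0^t\Gamma_1e^{-\kappa s}ds=u(t)$. Later arrivals form a Poisson process, so those that would cause relaxation are Poisson distributed with mean

$$\Gamma_{\rm in}\int_0^tu(s)\,ds=\Gamma_\infty t-\frac{\Gamma_{\rm in}}{\kappa}u(t).$$

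For any distribution of the initial number $n(0)$, it follows that

$$p(t)=\left\langle[1-u(t)]^{n(0)}\right\rangle\exp\left[\frac{\Gamma_{\rm in}}{\kappa}u(t)-\Gamma_\infty t-\frac{t}{T_{\rm 1R}}\right]. \tag{S1}$$

For a Poisson distribution the average equals $e^{-n_0u}$, which gives Eq. (1). Whatever the preparation has done to the number or energies of the initial quasiparticles, their factor is at most one. Hence

$$p(t)\le e^{\Gamma_{\rm in}/\kappa}\,e^{-\Gamma_\infty t-t/T_{\rm 1R}}. \tag{S2}$$

The mean population also has a floor. Let $n_f$ count the quasiparticles that have not yet absorbed a qubit excitation. Under any sequence confined to the two qubit levels, with or without feedback, each one leaves this class at a rate of at most $\kappa$. Therefore $d\langle n_f\rangle/dt\ge\Gamma_{\rm in}-\kappa\langle n_f\rangle$. Starting from the unpumped value $\Gamma_{\rm in}/\Gamma_{\rm out}$, and without postselection, we have $\langle n_{\rm qp}\rangle\ge\Gamma_{\rm in}/\kappa$ at all times. This equals 0.14 for device A.

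## S2. Circuit

Let $\varphi$ be the phase between the pads, and let $\theta_1,\theta_2$ be the mean phases across the SQUIDs. For symmetric capacitances and flux coupling [8,18], the two junctions of SQUID $j$ have phases $\theta_j\pm\chi(t)$, with $\chi=\pi\Phi(t)/\Phi_0=a\cos\omega_dt$ and $a<\pi/2$. The potential energy is

$$U=-E_J\cos(\varphi-\theta_1-\theta_2)-\eta E_J\cos\chi\,(\cos\theta_1+\cos\theta_2). \tag{S3}$$

We have ignored a relative difference $\delta/2\Delta_I$ between the ratios of conductances and of Josephson energies. It affects only terms that are already of order $1/\eta$.

The SQUID plasma frequency $\omega_p$ is taken to be much larger than $\omega_q$ and $\omega_d$, so the $\theta_j$ follow the minimum of $U$. Minimization gives $\eta\cos\chi\,\sin\theta=\sin(\varphi-2\theta)$. Up to terms of order $\eta^{-2}$ and terms independent of $\varphi$,

$$\theta_1=\theta_2=\frac{\sin\varphi}{\eta\cos\chi},\qquad U=-E_J\cos\varphi-\frac{E_J\sin^2\varphi}{\eta\cos\chi}. \tag{S4}$$

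The drive thus perturbs the transmon only at order $1/\eta$. The perturbation is even in $\varphi$ and contains only even harmonics of $\omega_d$. We choose $\omega_d$ so that these harmonics avoid the circuit's transitions. The Floquet states $|i\rangle$ then have definite parity in $\varphi$ and differ from the bare transmon states by $O(1/\eta)$. Zero-point motion of the plasma modes, with variance near $\omega_p/2\eta E_J$, gives relative corrections of the same order.

We neglect charge dispersion and use the leading transmon matrix elements

$$m^2\equiv|\langle0|\sin(\varphi/2)|1\rangle|^2=E_C/\omega_q,\qquad\langle i|\varphi^2|i\rangle=4(2i+1)m^2 .$$

## S3. Tunneling rates

Consider an island quasiparticle of energy $\epsilon$ and a junction with phase $\vartheta(t)$ whose conductance is $g$ times that of the qubit junction. The quasiparticle tunnels while absorbing $k$ drive photons and taking the qubit from $|i\rangle$ to $|f\rangle$. The golden-rule rate is [7,14]

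$$g\gamma\left[D_+\left|\langle f|\sin\tfrac\vartheta2|i\rangle_k\right|^2+D_-\left|\langle f|\cos\tfrac\vartheta2|i\rangle_k\right|^2\right],\qquad D_\pm(\epsilon,\epsilon')=\nu'(\epsilon')\left(1\pm\frac{\Delta_I\Delta'}{\epsilon\epsilon'}\right). \tag{S5}$$

The subscript $k$ denotes a Fourier component, and $\epsilon'=\epsilon+E_i-E_f+k\omega_d$. The receiving electrode has gap $\Delta'$ and density of states $\nu'(\epsilon')=\epsilon'/\sqrt{\epsilon'^2-\Delta'^2}$, which is zero below the gap. The prefactor is $\gamma=4E_J/\pi N$, where $N=2\nu_0\Delta_IV$, $V$ is the volume of one island and $\nu_0$ is the normal density of states per spin.

In real films the gap-edge singularity is rounded. We represent this by a cap $\nu\le\nu_{\max}$, so that $D_\pm\le2\nu_{\max}$. The rounded energy interval is assumed narrow compared with $T$, $\delta$ and $\omega_d-\delta$. The cap is needed only in Eq. (S10).

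**Relaxation through the qubit junction.** The cosine matrix element between $|1\rangle$ and $|0\rangle$ vanishes by parity. The rate is $h_\downarrow(\epsilon)=\gamma m^2D_+(\epsilon,\epsilon+\omega_q)$ with $\Delta'=\Delta_I$. Both factors in $D_+$ decrease with $\epsilon$, so

$$h_\downarrow(\epsilon)\le h_\downarrow(\Delta_I)=\gamma m^2\sqrt{1+2\Delta_I/\omega_q}\equiv\Gamma_1. \tag{S6}$$

**Removal through a SQUID.** At leading order $\vartheta=\pm\chi$, which does not act on the qubit. The Fourier components of $\sin(\chi/2)$ have magnitude $|J_k(a/2)|$ for odd $k$, and those of $\cos(\chi/2)$ have this magnitude for even $k$. Writing $J_k$ for $J_k(a/2)$, the removal rate is

$$w(\epsilon)=\sum_kw_k(\epsilon),\qquad w_k=\eta\gamma J_k^2\times\begin{cases}D_+(\epsilon,\epsilon+k\omega_d),&k\text{ odd},\\ D_-(\epsilon,\epsilon+k\omega_d),&k\text{ even},\end{cases} \tag{S7}$$

with $\Delta'=\Delta_P$.

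For $\Delta_I\le\epsilon\le\Delta_P$ we keep only $k=1$, which is allowed because $\omega_d>\delta$. Since $D_+$ decreases with $\epsilon$,

$$D_+\ge D_+(\Delta_P,\Delta_P+\omega_d)=\frac{\Delta_P+\Delta_I+\omega_d}{\sqrt{\omega_d(2\Delta_P+\omega_d)}}\ge\sqrt{1+2\Delta_I/\omega_d}.$$

The last step holds because the numerator is the arithmetic mean of $2\Delta_P+\omega_d$ and $2\Delta_I+\omega_d$, and so is at least their geometric mean.

For $\epsilon>\Delta_P$ we keep only $k=0$. With $r=\Delta_I/\Delta_P$ and $z=\Delta_P^2/\epsilon^2$,

$$D_-(\epsilon,\epsilon)=\frac{(1-r)+r(1-z)}{\sqrt{1-z}}\ge2\sqrt{r(1-r)}=\frac{2\sqrt{\Delta_I\delta}}{\Delta_P}\equiv d_0. \tag{S8}$$

This remains true with the cap, provided $\nu_{\max}(1-r)\ge d_0$. Combining the two energy ranges gives

$$w(\epsilon)\ge\Gamma_d\equiv\eta\gamma\min\left\{J_1^2\sqrt{1+2\Delta_I/\omega_d},\;J_0^2d_0\right\}\quad\text{for all }\epsilon. \tag{S9}$$

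For moderate drive the first entry is the smaller one, and dividing by Eq. (S6) gives Eq. (2). Equation (S9) also shows that a quasiparticle stays for a time $t$ with probability at most $e^{-\Gamma_dt}$, which gives the bound on burst recovery.

**All other changes of qubit level.** Completeness and Parseval's identity give

$$\sum_{f\ne i,\,k}\left(\left|\langle f|\sin\tfrac\vartheta2|i\rangle_k\right|^2+\left|\langle f|\cos\tfrac\vartheta2|i\rangle_k\right|^2\right)=\overline{1-\left|\langle i|e^{i\vartheta/2}|i\rangle\right|^2}\le\tfrac14\overline{{\rm Var}_i\,\vartheta},$$

where the bar is a time average. The inequality follows from $|\langle e^{iX}\rangle|^2=\langle\cos(X-X')\rangle\ge1-{\rm Var}\,X$, with $X'$ an independent copy of $X$.

The classical phase $\chi$ does not contribute to the variance. By Eq. (S4), the variance at a SQUID junction is at most $\langle\varphi^2\rangle/\eta^2\cos^2a$. The total rate at which one quasiparticle takes the qubit out of level $i$ therefore obeys

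$$h_i(\epsilon)\le2\nu_{\max}\gamma\,(2i+1)\,m^2\left[1+\frac{1}{\eta\cos^2a}\right], \tag{S10}$$

with each term evaluated to leading order. The first term comes from the qubit junction and the second from the SQUID. The SQUID's removal rate thus grows as $\eta$, while its contribution to the errors falls as $1/\eta$. Pad quasiparticles that change the qubit level as they enter are suppressed by the same factor $1/\eta$.

The same estimate covers quasiparticles energetic enough to excite a plasma mode. The relevant variance is then of order $1/\eta$, so the rate is independent of $\eta$. Counting these events as errors would not change the $1/\eta$ scaling of $h_i/w$.

## S4. Steady-state population

We first follow the quasiparticles with level-changing events omitted, and call this the reference process. It includes generation at a total rate $G$ with any spectrum, and any inelastic scattering at a total rate $1/\tau(\epsilon)$. Elastic tunneling between the two identical islands does not change the energy distribution. Recombination can only lower the population and is omitted. The mean number per unit energy is $n(\epsilon)=8\nu_0V\nu_I(\epsilon)f(\epsilon)$, where $f$ is the occupation.

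As in Ref. [19], we separate the quasiparticles that have scattered from those that have not. Class $a$ contains those that entered from a pad and have not yet scattered. Class $b$ contains all the others.

Tunneling has the same squared amplitude in both directions. The balance for class $a$ is therefore $(w+1/\tau)f_a=\sum_kw_kf_P(\epsilon+k\omega_d)$, where $f_P$ is the pad occupation. Hence

$$f_a(\epsilon)\le f_{\rm tr}(\epsilon)\equiv\sum_k\frac{w_k(\epsilon)}{w(\epsilon)}f_P(\epsilon+k\omega_d). \tag{S11}$$

The function $f_{\rm tr}$ is independent of $\eta$. It defines the transit distribution $n_{\rm tr}(\epsilon)$, whose integral is $n_{\rm tr}$.

Class $b$ is fed at the rate

$$\Gamma_{\rm in}=G+\int\frac{n_a}{\tau}\,d\epsilon\le G+\int\frac{n_{\rm tr}(\epsilon)}{\tau}\,d\epsilon,$$

so $\Gamma_{\rm in}$ stays bounded as $\eta$ grows. Scattering conserves the number in class $b$, and its members leave only through the SQUIDs. In the steady state, therefore, $\int n_bw\,d\epsilon=\Gamma_{\rm in}$. For any function $h(\epsilon)\ge0$ it follows that

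$$\int n\,h\,d\epsilon\le\int n_{\rm tr}(\epsilon)\,h\,d\epsilon+\Gamma_{\rm in}\sup_\epsilon\frac{h(\epsilon)}{w(\epsilon)}. \tag{S12}$$

Setting $h=1$ and using Eq. (S9) gives the first bound in Eq. (3).

We now bound $n_{\rm tr}$ for $f_P\propto e^{-\epsilon/T}$. Let $n_P$ be the number of quasiparticles in a piece of pad with the volume of the two islands. Since $\nu_P(\Delta_P+x)\ge\sqrt{\Delta_P/2x}$, we have $\int\nu_Pf_P\,d\epsilon\ge f_P(\Delta_P)\sqrt{\pi\Delta_PT/2}$. The sum in Eq. (S11) splits into three parts.

- **The term $k=0$.** It requires $\epsilon>\Delta_P$ and has weight at most one. Its contribution to $\int\nu_If_{\rm tr}\,d\epsilon$ is at most $\nu_I(\Delta_P)f_P(\Delta_P)\,T$.
- **The terms $k\ge1$.** Their sum is at most $f_P(\epsilon+\omega_d)$. Because $\nu_I(\Delta_I+x)\le\nu_P(\Delta_P+x)$, they contribute at most $e^{-(\omega_d-\delta)/T}\int\nu_Pf_P\,d\epsilon$.
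- **The terms $k=-l<0$.** They require $\epsilon>\Delta_P+\omega_d$. Equation (S8) gives $w_{-l}/w\le2J_l^2\nu_P(\epsilon-l\omega_d)/J_0^2d_0$, and the weights sum according to $2\sum_{l\ge1}J_l^2=1-J_0^2$.

Adding the three parts gives

$$\frac{n_{\rm tr}}{n_P}\le\sqrt{\frac{2\Delta_PT}{\pi\delta(\Delta_P+\Delta_I)}}+e^{-(\omega_d-\delta)/T}+\nu_I(\Delta_P+\omega_d)\frac{1-J_0^2}{J_0^2d_0}. \tag{S13}$$

With the tone off and $G=0$, detailed balance gives $f=f_P$ at all island energies. The population is then close to $n_P\sqrt{\Delta_I/\Delta_P}\,e^{\delta/T}$ for every $\eta$.

## S5. Relaxation, dephasing and variability

Suppose the qubit is prepared in $|1\rangle$ when the reference process is stationary. The true dynamics coincides with the reference process until the first change of level. For a given quasiparticle history, the probability of no such change is $e^{-X}$, where $X=\sum_q\int h_1(\epsilon_q(s))\,ds$. The integral runs over the time that quasiparticle $q$ spends in the islands during $[0,t]$. Jensen's inequality gives, at all times,

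$$p(t)\ge\exp\left[-\frac{t}{T_{\rm 1R}}-t\int n\,h_1\,d\epsilon\right]. \tag{S14}$$

The part of the exponent due to relaxation is $\Gamma_\downarrow=\int n\,h_\downarrow\,d\epsilon$. Equations (S6), (S9) and (S12) give the second bound in Eq. (3). Equations (S9), (S10) and (S12) give a bound of the same form for excitation and leakage, with $\sup h_i/w=O(1/\eta)$.

For the fluctuations we assume independent arrivals, as in Ref. [1]. Let $t_q$ be the time that quasiparticle $q$ spends in the islands during $[0,t]$. The mean number present at both times $s$ and $s'>s$ is at most $\langle n_{\rm qp}\rangle e^{-\Gamma_d(s'-s)}$. Integrating over both times gives

$$\Big\langle\sum_qt_q^2\Big\rangle\le\frac{2\langle n_{\rm qp}\rangle\,t}{\Gamma_d}. \tag{S15}$$

For Poisson arrivals, the variance of a sum over quasiparticles equals the mean sum of squares. The relaxation part of $X$ therefore has shot-to-shot variance at most $2\langle n_{\rm qp}\rangle\Gamma_1^2t/\Gamma_d$. For a static cold population the variance is $\langle n_{\rm qp}\rangle\Gamma_1^2t^2$.

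We now consider the coherence $\rho_{01}$ in the secular approximation. A channel that preserves the level has a jump operator ${\rm diag}(\ell_0,\ell_1)$. It damps the coherence at the rate $(\ell_0^2+\ell_1^2)/2$ and transfers it to the new quasiparticle configuration at the rate $\ell_0\ell_1$. This is equivalent to a classical jump at the rate $\ell_0\ell_1$ together with damping at the rate $(\ell_0-\ell_1)^2/2$.

At the qubit junction, the diagonal elements of $\cos(\varphi/2)$ differ by $m^2$ and $D_-\le1$, so this damping is at most $\gamma m^4/2$. At a SQUID, terms odd in $\theta$ have no diagonal elements. The relative difference between $\ell_0$ and $\ell_1$ is then $O(\eta^{-2})$, and the damping is $O(\gamma/\eta^3)$. Each quasiparticle thus damps $\rho_{01}$ at a rate

$$h_2\le\tfrac12(h_0+h_1)+\tfrac12\gamma m^4+O(\gamma/\eta^3).$$

Each quasiparticle also shifts the qubit frequency. Let $\lambda$ bound the magnitude of this shift. It does not grow with $\eta$, and for cold quasiparticles it is of order $\Gamma_1$ [14].

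Quasiparticle $q$ multiplies the coherence by $e^{-Y_q-i\Theta_q}$, where $Y_q=\int h_2\,ds$ and $|\Theta_q|\le\lambda t_q$. Averaging this product over Poisson arrivals gives

$$\ln\left|\frac{\rho_{01}(t)}{\rho_{01}(0)}\right|=-\Big\langle\sum_q\left(1-e^{-Y_q}\cos\Theta_q\right)\Big\rangle\ge-t\left[\int n\,h_2\,d\epsilon+\frac{\langle n_{\rm qp}\rangle\lambda^2}{\Gamma_d}\right]. \tag{S16}$$

Here we used $1-e^{-Y}\cos\Theta\le Y+\Theta^2/2$ and Eq. (S15), and left out decoherence unrelated to quasiparticles. For clean pads, the first term in brackets is $O(\Gamma_{\rm in}/\eta)$ by Eq. (S12), and the second is $O(\Gamma_{\rm in}/\eta^2)$.

## S6. Comparison with passive junctions

In this section $T$, $\delta$ and $\omega_q$ are small compared with the gaps. We may then use $\nu\simeq\sqrt{\Delta/2x}$ at a distance $x$ above a gap edge, and $D_+\simeq2\nu'$. We hold $E_J$ and $\omega_q$ fixed and define

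$$F(y)=\int_0^\infty\frac{e^{-x/T}\,dx}{\sqrt{x(x+y)}},\qquad C=\frac{8E_J}{\pi}m^2f_P(\Delta_P).$$

The form of the integrand shows that $F$ is decreasing and convex, and that $\sqrt y\,F(y)$ is increasing. For $y\gg T$, $F(y)\simeq\sqrt{\pi T/y}$.

Consider an undriven junction with gaps $\Delta_P-b$ and $\Delta_P-b-d$, where $b,d\ge0$ and $b+d\le\delta$. In equilibrium with the pads, both electrodes have the occupation $f_P$. Integrating Eq. (S5) over energy for the two tunneling directions gives

$$\Gamma_\downarrow^{\rm pass}=Ce^{b/T}\left[F(\omega_q+d)+e^{\min(d,\omega_q)/T}F(|\omega_q-d|)\right]. \tag{S17}$$

For $d\le\omega_q$, convexity shows that the bracket is at least $2F(\omega_q)$. For $d>\omega_q$, we use

$$F(d-\omega_q)\ge F(d+\omega_q)\ge F(\omega_q)\sqrt{\omega_q/(\omega_q+\delta)} .$$

The bracket is again at least $2F(\omega_q)$ whenever $1+e^{\omega_q/T}\ge2\sqrt{1+\delta/\omega_q}$, which holds at low temperature. The passive minimum is therefore

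$$\Gamma_0=2CF(\omega_q), \tag{S18}$$

and it is reached when both electrodes have the pad gap.

In the pumped device, the limit $\eta\to\infty$ removes the last term of Eq. (S12) and the errors at the SQUIDs. The limit $a\to0$ then removes the terms with $k<0$ in Eq. (S11). What remains satisfies

$$f_{\rm tr}(\epsilon)\le f_P(\epsilon)\,\mathbf 1_{\epsilon>\Delta_P}+f_P(\epsilon+\omega_d).$$

The first part relaxes the qubit at the rate

$$2C\int_0^\infty\frac{e^{-x/T}\,dx}{\sqrt{(x+\delta)(x+\delta+\omega_q)}}\le\frac{2CT}{\sqrt{\delta(\delta+\omega_q)}} .$$

The second part contributes $\Gamma_0e^{-(\omega_d-\delta)/T}$. Dividing the sum by Eq. (S18) gives Eq. (4).

The quasiparticles above $\Delta_P$ can also excite the qubit. Their excitation rate is given by the same integral with $\omega_q\to-\omega_q$, restricted to $x>\omega_q-\delta$. It equals $\Gamma_0e^{-(\omega_q-\delta)/T}$ for $\delta<\omega_q$, and is at most $2CT/\sqrt{\delta(\delta-\omega_q)}$ for $\delta>\omega_q$. In both cases it becomes negligible relative to $\Gamma_0$ as $T\to0$.

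## S7. Device parameters

The example uses the following values, with energies given as frequencies.

| $\omega_q$ | $E_C$ | $\Delta_I$ | $\Delta_P$ | $\omega_d$ | $\eta$ | $a$ | $T$ |
|---|---|---|---|---|---|---|---|
| 5 GHz | 0.2 GHz | 45 GHz | 48 GHz | 7 GHz | 100 | 0.5 | 20 mK |

These give $m^2=0.04$, $J_0^2=0.969$, $J_1^2=0.01538$ and $d_0=0.484$. Equation (S6) gives $\Gamma_1=0.174\gamma$. The two entries of Eq. (S9) are $5.73\gamma$ and $46.9\gamma$, so $\Gamma_d/\Gamma_1=32.8$. Setting $1/\Gamma_1=23$ μs fixes $\gamma=2.5\times10^5$ s⁻¹ and $N=5\times10^5$, which corresponds to an aluminum island of about 0.1 μm³. Then $1/\Gamma_d=0.70$ μs and $\Gamma_{\rm in}/\Gamma_d=0.0047$.

Equation (S13) gives $n_{\rm tr}/n_P\le0.33$, compared with an undriven ratio of about 1300. We assume that the pads are clean enough to keep no more than the measured 2.2 quasiparticles in the undriven islands. Then $n_{\rm tr}<6\times10^{-4}$. Equation (3) yields $\langle n_{\rm qp}\rangle<0.0053$ and $1/\Gamma_\downarrow>4.3$ ms, to leading order in $1/\eta$.

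For a worst-case estimate that includes leakage, we take $\nu_{\max}=20$ and consider quasiparticles too cold to excite a plasma mode. Below $\Delta_P$ they cannot excite the qubit through its own junction, because $\delta<\omega_q-E_C$. Equations (S6) and (S10) then give $h_1/w<0.042$. Above $\Delta_P$, Eq. (S10) gives $h_1/w<0.11$, even if every quasiparticle sits at the most harmful energy.

Each SQUID has a critical current near 3 μA and a normal resistance near 100 Ω. A capacitance of 100 fF gives $\omega_p/2\pi\approx50$ GHz. For a pad to act as a reservoir, the normal-state resistance between the SQUID and the bulk of the pad, or a trap on it, must be well below 100 Ω.

The flux amplitude is $0.16\,\Phi_0$. By Eq. (S4) the tone lowers the qubit frequency by $\omega_q(\overline{\sec\chi}-1)/\eta$, or about 3.4 MHz, which sets the required amplitude stability. Breaking a Cooper pair at a SQUID takes at least 13 drive photons. The direct rate for this process [7] carries a factor $J_{13}^2(a/2)<10^{-42}$, and we neglect it.
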